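\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newcommand{\bref}[1]{\textbf{\ref{#1}}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\bB}{\bar{\mathfrak{B}}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\bT}{\bar{\mathscr{T}}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\YD}{\mathrm{YD}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\md}{\mathsf{d}}
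\newcommand{\sA}{\mathsf{A}}
\newcommand{\sv}{\mathsf{v}}

\begin{document}

\title[$U_q\SL(m|n)$ over its semisimplified even part]{TQFTs and
Links--Gould invariants from $U_q\SL(m|n)$ at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct extended three-dimensional TQFTs from the perturbative
modules of $U_q\SL(m|n)$, $m\neq n$, whenever $q^2$ is a root of unity
of order at least $m+n$. Their existence was conjectured by Anghel,
Geer, and Patureau-Mirand. The modules are regarded as
Yetter--Drinfeld modules over a quantum exterior algebra in the
category of modules of the even part, and this ground category is then
semisimplified. At smaller roots of unity, the same operation proves
two conjectures on link invariants: that of De~Wit, Ishii, and Links,
which reduces $LG^{m,n}$ to a power of the Alexander polynomial, and
that of Geer and Patureau-Mirand, which recovers all
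Akutsu--Deguchi--Ohtsuki invariants from $\SL(m|1)$.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

We consider the topological invariants associated with the
$2^{mn}$-dimensional modules $K_a$, $a\in\oC$, of the quantum
supergroup $U=U_q\gl(m|n)$ at
\begin{equation}\label{root}
 q=e^{i\pi r/\ell},\qquad \gcd(r,\ell)=1 .
\end{equation}
These modules exist for all $q$. At a root of unity, they are
generally much smaller than the projective modules. They, and the
modules generated from them and from the vector representation, are
called perturbative.

Perturbative modules are the natural candidates for the Wilson lines
of Chern--Simons theory with a gauge supergroup \cite{RS,MW}. Their
quantum dimensions vanish, and the Reshetikhin--Turaev construction
has to be replaced by its version for relative modular categories
\cite{CGP,DR}.\footnote{For $\gl(1|1)$, this is done in \cite{GY}.
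The projective modules of $U$ give a different family of theories
\cite{Ha,AGP}.} Anghel, Geer, and Patureau-Mirand \cite{AGP}
conjectured that the quotient of the perturbative category of
$\SL(m|n)$ by the morphisms negligible for the modified trace leads to
$3$-manifold invariants and to extended TQFTs. They obtained the
$3$-manifold invariants for $\SL(2|1)$. Geer, Patureau-Mirand, and
Rupert \cite{GPR} then proved generic semisimplicity for a quotient of
this kind, but also found that relative modularity fails for the
canonical choice of translation objects.

Two older conjectures concern the link invariants defined by the
$K_a$, which are the Links--Gould polynomials $LG^{m,n}(\tau,q)$
\cite{LG,DIL} and their multivariable versions \cite{GP2}. De~Wit,
Ishii, and Links \cite{DIL} conjectured that
\begin{equation}\label{DIL}
 LG^{m,n}_L(\tau,e^{i\pi/m})=\Delta_L(\tau^{2m})^n ,
\end{equation}
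where $\Delta_L$ is the Alexander--Conway polynomial. They proved this
for $n=1$, and Kohli and Patureau-Mirand \cite{KPM} proved it for
$m=1$. Geer and Patureau-Mirand \cite{GP} conjectured that the
multivariable invariant of $\SL(\ell-1|1)$ specializes to the $\ell$th
Akutsu--Deguchi--Ohtsuki (ADO) invariant \cite{ADO}. They proved this
at the colors where the latter becomes Kashaev's invariant, and the
one-variable identity for $\ell=3$ was obtained by skein theory
in~\cite{Skein}. As far as we know, the general cases have remained
open.

We treat all three problems by one method. Semikhatov and Tipunin
\cite{ST} describe the modules of $\overline{U}_q\SL(2|1)$ as
Yetter--Drinfeld modules over a Nichols algebra in a braided ``ground''
category, which for them is the category of modules of the Cartan
subalgebra.\footnote{The general framework is that of Radford's
biproduct and Majid's double bosonization \cite{Rad,Maj,Bes}. For
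modular categories obtained in this way, see \cite{LW}. Creutzig and
Lentner \cite{CL} use such a description to relate quantum $\SL(2|1)$
to affine $\SL(2)$ at admissible levels.} We take the modules of the
whole even part as the ground category. The Nichols algebra $\B$ is
then a quantum exterior algebra on $mn$ generators. Such a description
can be transported along any additive braided functor, exact or not,
and we transport it along semisimplification.\footnote{The proof for
$n=1$ in \cite{DIL} already rests on discarding the kernel of a
quantum trace. A partial semisimplification of Nichols algebras in
positive characteristic is used, for another purpose, in \cite{FK}.}

For $\ell\geq m+n$, this produces a relative modular category whose
generic part is exactly the quotient considered in \cite{AGP}. It also
contains an invertible object $\sA$, a simple current of the ground
category, which supplies the translations needed for modularity. For
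$\ell=m$ and $\ell=m+1$, we semisimplify only the $\gl(m)$ factor, and
$\B$ turns into
\begin{equation*}
 \bigotimes_{j=1}^n\oC[z_j]/(z_j^2),\quad \deg z_j=m,
 \qquad\text{and (for $n=1$)}\qquad \oC[x]/(x^{\ell}).
\end{equation*}
These are the Nichols algebras behind the $n$th power of the Alexander
polynomial and behind the ADO invariant. Both conjectures on links
follow in multivariable form, and the second one extends to all~$n$.

In Sec.~\ref{sec:U}, we introduce $U$, its even part, and $\B$. In
Sec.~\ref{sec:YD}, we pass to Yetter--Drinfeld modules, and in
Sec.~\ref{sec:gen} we describe the modules with generic weights. The
relative modular category is constructed in Sec.~\ref{sec:mod}.
Section~\ref{sec:links} deals with link invariants and is independent
of Secs.~\ref{sec:gen} and~\ref{sec:mod}. Two calculations are
deferred to the appendix.

We fix a logarithm of $q$, equal to $i\pi r/\ell$ in
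case~\eqref{root}, so that $q^x$ is defined for $x\in\oC$, and write
\[
 \{x\}=q^x-q^{-x},\qquad [k]=\{k\}/\{1\}.
\]
Modules are finite-dimensional superspaces, and morphisms are even.

\section{\textbf{The Hopf superalgebra $U$}}\label{sec:U}

\subsection{Roots}
The weight space $\mathfrak h^*$ has an orthogonal basis
$\epsilon_1,\dots,\epsilon_m$, $\delta_1,\dots,\delta_n$ with
$(\epsilon_i,\epsilon_i)=1$ and $(\delta_j,\delta_j)=-1$. The simple
roots $\alpha_i$ are the differences of consecutive basis vectors, and
only $\alpha_m=\epsilon_m-\delta_1$ is odd. We let $\Delta_0^+$ and
$\Delta_1^+$ be the sets of even and odd positive roots, $\rho_0$ and
$\rho_1$ their half-sums, and $\rho=\rho_0-\rho_1$. The root lattice
$Q$ contains the lattice $Q_0$ spanned by the even roots, and
$W=S_m\times S_n$. We fix $\omega$ with
$(\omega,\alpha_i)=\delta_{i,m}$. Both $\omega$ and $\rho_1$ are
$W$-invariant, and
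\begin{equation}\label{rho}
 (2\rho,\epsilon_i-\delta_j)=2(m+1-i-j),\qquad (2\rho,\omega)=-mn .
\end{equation}

\subsection{Generators}
Here and in Sec.~\ref{sec:YD}, the order of $q^2$ is at least $3$, and
may be infinite. The algebra $U$ is generated by $E_i$, $F_i$, and
$K_i^{\pm1}$, with $E_m$ and $F_m$ odd. The $E_i$ and $F_i$ have
weights $\alpha_i$ and $-\alpha_i$, and
\begin{gather*}
 [E_i,F_j]=\delta_{i,j}\frac{K_i-K_i^{-1}}{q-q^{-1}},\\
 \Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad
 \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i .
\end{gather*}
The $E_i$ generate a Nichols algebra $U^+$, and the $F_i$ a Nichols
algebra $U^-$. In case~\eqref{root}, the $\ell$th powers of the even
root vectors therefore vanish. All modules are $\mathfrak h^*$-graded,
with $K_i$ acting on weight $\lambda$ by $q^{(\alpha_i,\lambda)}$. In
other words, we work with the unrolled quantum group.

\subsection{Braiding and traces}
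The $R$-matrix \cite{Ya,AY} is $q^{(\,\cdot\,,\,\cdot\,)}\bar R$, where
$\bar R\in U^+\mathbin{\widehat\otimes}U^-$ is the canonical element.
We let $\hat c$ denote the resulting braiding. The pivotal structure
is given by $q^{(2\rho,\,\cdot\,)}$, and (partial) traces are the right
ones. The twist $\theta_M$ is the partial trace of $\hat c_{M,M}$, and
the open Hopf link $\Phi_{N,M}\in\operatorname{End}M$ is the partial
trace of $\hat c_{N,M}\hat c_{M,N}$ over $N$. If $M$ is generated by a
highest-weight vector of weight $\lambda$, evaluation on that vector
gives
\begin{equation}\label{hopf}
 \theta_M=q^{(\lambda,\lambda+2\rho)},\qquad
 \Phi_{N,M}=\sch_N(\lambda):=\sum_\nu\operatorname{sdim}(N_\nu)\,
 q^{2(\nu,\lambda+\rho)} .
\end{equation}

\subsection{The even part and the algebra $\B$}\label{even}
Let $U_0$ be generated by all the $K_i^{\pm1}$ and by the $E_i,F_i$
with $i\neq m$. Its modules form the ground category $\cC$, with its
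own braiding $c$. We give $\cC$ the same pivotal structure
$q^{(2\rho,\,\cdot\,)}$, and \eqref{hopf} then holds in $\cC$ as well.

Let $U_\leq$ be generated by $U_0$ and $F_m$, and let
$\pi:U_\leq\to U_0$ be the projection that kills $F_m$. By Radford's
theorem, $U_\leq=\B\mathbin{\#}U_0$, where
\[
 \B=\{x\in U_\leq\mid(\id\otimes\pi)\Delta x=x\otimes1\}.
\]
The algebra $\B=\bigoplus_k\B_k$ is graded by the number of $F_m$. It
is the Nichols algebra of $X=\B_1=\operatorname{ad}U_0(F_m)$
\cite{AHS}. The module $X$ has a basis of odd vectors $x_{ij}$ of
weights $\delta_j-\epsilon_i$, and the ordered square-free monomials in
the $x_{ij}$ form a basis of $\B$ (the PBW theorem \cite{Ya,AY}).

For $T\in\cC$, the Kac module $K(T)$ is induced from $T$ with $E_m$
acting by zero. As a $U_\leq$-module, it is the free $\B$-module
$\B\otimes T$. We set $K_a=K(\oC_a)$, where $\oC_a$ is one-dimensional
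of weight $a\omega$.

\section{\textbf{$U$ modules and Yetter--Drinfeld $\B$ modules}}
\label{sec:YD}

Let $H$ be a Hopf algebra with invertible antipode in a braided
category $\cC$, with unit $\eta$. For a comodule $(M,\delta)$ and a
module $(N,\mathsf m)$, we set
\begin{equation}\label{chat}
 \hat c_{M,N}=(\mathsf m\otimes\id)(\id\otimes c_{M,N})(\delta\otimes\id).
\end{equation}
A Yetter--Drinfeld module is a module and comodule $M$ such that
\eqref{chat} is $H$-linear for all $N$. These form a monoidal category
$\YD_H(\cC)$ with braiding~\eqref{chat} \cite{Bes}.

\begin{Thm}\label{thm:YD}
The algebra $\B$ is a Hopf algebra in $\cC$, and restriction to $U_0$
lifts to a braided monoidal functor from $U$ modules to
$\YD_\B(\cC)$. The space $M^\co$ of coinvariants is the largest
$U_0$-submodule of $M$ annihilated by $E_m$, and hence
$\Hom_U(K(T),M)=\Hom_{U_0}(T,M^\co)$.
\end{Thm}

This is the analogue of the transmutation functor in \cite{ST}. We
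prove it in~\bref{YD1} and~\bref{YD2}.

\subsubsection{$\B$ is a Hopf algebra in $\cC$}\label{YD1}
Radford's theorem makes $\B$ a Hopf algebra among Yetter--Drinfeld
$U_0$-modules. We must show that the map $\B\otimes T\to T\otimes\B$
defined by its $U_0$-coaction is $c_{\B,T}$. Both maps are
$U_0$-linear and compatible with the product in $\B$, so it suffices
to compare them on $X\otimes T$, which is generated over $U_0$ by
$F_m\otimes T$. The first map sends $F_m\otimes t$ to
$(-1)^{|t|}K_m^{-1}t\otimes F_m$. So does the second, because
$\operatorname{ad}E_i(F_m)=0$ for $i\neq m$. It follows that
$U_\leq$-modules are the same as $\B$-modules in $\cC$, with the same
tensor product.

\subsubsection{The coaction}\label{YD2}
The second leg of $\bar R$ lies in $U_\leq$. The $R$-matrix therefore
defines a $U_\leq$-linear map $\hat c_{M,N}$ for each $U$-module $M$
and each $U_\leq$-module $N$. It is natural and satisfies both hexagon
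identities. If $\B$ acts on $N$ trivially, only the $R$-matrix of
$U_0$ contributes, and $\hat c_{M,N}=c_{M,N}$. We set
\[
 \delta=\hat c_{M,\B}(\id\otimes\eta):M\to\B\otimes M .
\]
Naturality with respect to the coproduct and counit of $\B$ shows that
$\delta$ is a coaction. The action $\B\otimes N\to N$ is a module map
if the factor $N$ in its source has the trivial action, and naturality
with respect to this map gives~\eqref{chat}. Thus $M$ is a
Yetter--Drinfeld module. The hexagon identity in $M$ shows that the
functor is monoidal, and \eqref{chat} that it is braided.

The component of $\delta(y)$ along $F_m$ vanishes only if $E_my=0$.
Conversely, if $E_m$ annihilates $U_0y$, then so does every term of
$\bar R$ that involves $E_m$, and $\delta(y)=1\otimes y$. This
identifies $M^\co$.\qed

\subsection{Free modules and change of the ground category}\label{free}
Let $H$ be graded and connected, with finitely many nonzero
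components. For a module $N$, the product $(H\otimes T)\otimes N$ is
free on $T\otimes N$, because the action map is unitriangular with
respect to the degree in $H$. Hence the map $\hat c_{H\otimes T,H}$ is
determined by its restriction to $T\otimes H$. It follows that
$H\otimes T$ has at most one Yetter--Drinfeld structure for which $T$
is coinvariant.

Hopf algebras and Yetter--Drinfeld modules are defined by identities
between morphisms. An additive braided monoidal functor
$\cC\to\bar\cC$, written as $M\mapsto\bar M$, therefore induces a
braided monoidal functor $\YD_H(\cC)\to\YD_{\bar H}(\bar\cC)$.

\section{\textbf{Generic and perturbative $U$ modules}}\label{sec:gen}

In this section and the next, $m\neq n$, $q$ is given
by~\eqref{root}, and $\ell\geq m+n$. We pass to $\SL(m|n)$ by taking
$\omega$ and all weights in $\oC Q$. Let $P\subset\oC Q$ be the
lattice dual to $Q$. We only consider weights in $P+\oC\omega$, i.e.,
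those that are integral for the even part. Such a weight $\lambda$ is
\emph{generic} if $q^{2\ell(\lambda,\alpha_m)}\neq1$. This implies
$q^{2(\lambda+\rho,\beta)}\neq1$ for all odd roots $\beta$.

\begin{Thm}\label{thm:gen}
The functor $K$ is an equivalence between $U_0$ modules and $U$
modules with generic weights. Its inverse is
$M\mapsto M^\co\cong M/\B_+M$. Every $U$ module $M$ with generic
weights is a retract of $M\otimes K_a\otimes K_a^*$, for any $a$.
\end{Thm}

\subsubsection{Proof}
By \eqref{hopf}, $\Phi_{K_a,M}$ acts on a composition factor with the
highest weight $\lambda$ by
\[
 q^{2a(\omega,\lambda+\rho)}\prod_{\beta\in\Delta_1^+}
 \bigl(1-q^{-2(\beta,\lambda+\rho)}\bigr)\neq0 .
\]
It is therefore invertible. It factors through
$M\otimes K_a\otimes K_a^*$, which proves the last claim.
By~\bref{free}, $M$ is then projective over the local algebra $\B$,
and hence free. In particular, the functor $M\mapsto M/\B_+M$ is exact
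on generic modules.

Let $M$ be simple and let $L\subset M^\co$ be a simple
$U_0$-submodule. Then $K(L)\to M$ is onto and $M/\B_+M=L$, so freeness
gives $M=K(L)$. Coinvariants of positive degree in $\B\otimes L$ would
generate a proper submodule, and hence $M^\co=L$. Induction on the
length now shows that $M^\co\to M/\B_+M$ is injective for every
generic $M$. On the other hand, a comodule over the connected
coalgebra $\B$ embeds into $\B\otimes M^\co$, whence
$\dim M^\co\geq2^{-mn}\dim M$. The map is therefore bijective. It
follows that $K(M^\co)\to M$ and $T\to K(T)^\co$ are
isomorphisms.\qed

\subsection{The category $\cT$}\label{tilt}
Let $\sv$ be the vector representation of $U$, with its weights
projected to $\oC Q$. Let $\cT\subset\cC$ be the full subcategory
generated by $\sv$, $\sv^*$, and the $\oC_a$ under tensor products,
direct sums, retracts, and the change of parity. We let $L(\lambda)$
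denote the even simple $U_0$-module with the highest weight $\lambda$,
and set
\[
 \cA=\{\lambda\in P+\oC\omega\mid
 0<(\lambda+\rho,\alpha^\vee)<\ell\ \text{ for all }\alpha\in\Delta_0^+\}.
\]
The group $W_\ell=W\ltimes\ell Q_0$ acts by
$w\cdot\lambda=w(\lambda+\rho)-\rho$, and $\cA$ is a set of
representatives of its free orbits. We use the following facts about
tilting modules of $\SL(m)$ and $\SL(n)$ \cite{AP,Saw}.\footnote{They
are usually stated for the divided-power algebra. The simple modules
in the closed alcove have restricted highest weights and remain simple
over $U_0$, and those on the wall generate the ideal of negligible
tilting modules. The statements are therefore the same for~$U_0$.}
\begin{enumerate}
\item In the closure of $\cA$, the $L(\lambda)$ with dominant
$\lambda$ have Weyl characters. For $\lambda\in\cA$, $L(\lambda)$ lies
in $\cT$, and its product with a minuscule module is a direct sum of
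such simple modules.
\item The quotient $\bT$ of $\cT$ by negligible morphisms is
semisimple. Its simple objects are the $\bar L(\lambda)$,
$\lambda\in\cA$, and their parity shifts, and
\begin{equation}\label{racah}
 [\bar L(\lambda)\otimes\bar L(\mu):\bar L(\nu)]
 =\sum_{w\in W_\ell}\sgn(w)\dim L(\mu)_{w\cdot\nu-\lambda}.
\end{equation}
\end{enumerate}
Our pivotal structure differs from the usual one by a scalar on each
indecomposable module, so it has the same negligible morphisms.

\begin{lemma}\label{BinT}
The algebra $\B$ lies in $\cT$ and is semisimple and multiplicity-free.
The multiplication maps $\B_{k-1}\otimes X\to\B_k$ split.
\end{lemma}

\begin{proof}
By the dual Cauchy formula, the character of $\B$ is a sum of distinct
Weyl characters labeled by the partitions in an $m\times n$ rectangle.
Their highest weights lie in $\cA$ because $\ell\geq m+n$. If
$\B_{k-1}$ is the corresponding sum of simple modules, then
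$\B_{k-1}\otimes X$ is semisimple by~(1). Its quotient $\B_k$ is then
a direct summand, and is determined by its character.
\end{proof}

\subsection{The perturbative category}\label{pert}
Let $\cP$ be the category of $U$ modules whose restriction to $U_0$
lies in $\cT$. It contains $\sv$ and all the $K(T)$ with $T\in\cT$.
By~\bref{thm:gen}, its generic objects are exactly the generic $K(T)$.
By~\bref{free}, $K(T)\otimes M\cong K(T\otimes M)$ if this module is
generic. Hence, up to parity, the generic objects of $\cP$ are the
retracts of sums of the generic
$K_a\otimes\sv^{\otimes i}\otimes\sv^{*\otimes j}$. The category $\cP$
is ribbon, as we verify in~\bref{app:ribbon}.

We recall from \cite[Sec.~3.3]{GKP} that if an object $J$ of a ribbon
category has $\operatorname{End}J=\oC$ and
$\operatorname{End}(J\otimes J)$ is commutative, then the tensor ideal
generated by $J$ has a unique modified trace with a given value on
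$\id_J$. This applies to $J=K_a$ if $a\omega$ and $2a\omega$ are
generic, because $K_a\otimes K_a\cong K(\B\otimes\oC_{2a})$ is
multiplicity-free. The ideal contains all generic objects. Its trace
$\mathsf t$ is the one used in \cite{AGP}. A morphism $f$ in the ideal
is \emph{negligible} if $\mathsf t(f'f)=0$ for all~$f'$.

\section{\textbf{The relative modular category}}\label{sec:mod}

We recall the definition \cite{CGP,DR,AGP} in the form that we need.
Let $G$ be an infinite abelian group with a finite subgroup, outside
which the elements are called generic. A $G$-graded ribbon category
$\cY=\bigoplus_g\cY_g$ is \emph{relative pre-modular} if it has the
following properties.
\begin{enumerate}
\item[(a)] There are objects $\sigma(z)\in\cY_0$, depending
multiplicatively on $z$ in an abelian group $Z$, with trivial twists
and dimensions $\pm1$. They act freely on the classes of simple
objects. Their double braiding with $\cY_g$ is given by a bicharacter
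of $G\times Z$.
\item[(b)] For generic $g$, $\cY_g$ is semisimple, and the $Z$-orbits
of its simple objects have a finite set of representatives
$\Theta(g)$.
\item[(c)] The projective objects have a nonzero modified trace
$\mathsf t$. We write $\md(V)=\mathsf t(\id_V)$.
\end{enumerate}
For generic $h$ and $M\in\cY_0$, let
$e_M=\sum_{V\in\Theta(h)}\md(V)\Phi_{V,M}$. The category is
\emph{relative modular} if there is a constant $\zeta\neq0$ such that
\begin{equation}\label{modular}
 \md(V)\,e_{V\otimes V'^*}=\zeta\,\delta_{V,V'}\,
 \mathrm{coev}_V\circ\mathrm{ev}_V,\qquad V,V'\in\Theta(g),
\end{equation}
for all generic $g$ and $h$. Such a category defines invariants of
admissible decorated $3$-manifolds \cite{CGP}, and these extend to a
$Z$-graded extended TQFT~\cite{DR}.

Let $\Lambda/Q$ be the group of elements of $P/Q$ whose order is prime
to $r$, and let $G=(P+\oC\omega)/\Lambda$. The nongeneric weights form
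a finite subgroup of $G$. If $r$ is prime to $m-n$, then $\Lambda=P$
and $G=\oC/\oZ$.

\begin{Thm}\label{thm:mod}
Let $m\neq n$ and $\ell\geq m+n$. There is a relative modular category
$\cY\subset\YD_{\bB}(\bT)$, graded by $G$, with $Z=\oZ\times\oZ/2$,
that has the following properties.
\begin{enumerate}
\item The functor $M\mapsto\bar M$ is a ribbon functor $\cP\to\cY$
that preserves modified traces. For generic $g$, it identifies $\cY_g$
with the quotient of $\cP_g$ by negligible morphisms.
\item Up to parity, the generic simple objects are the
$V_\lambda=\overline{K(L(\lambda))}$ with generic $\lambda\in\cA$, and
\[
 \md(V_\lambda)=
 \frac{\prod_{\alpha\in\Delta_0^+}\{(\lambda+\rho,\alpha)\}}
      {\prod_{\beta\in\Delta_1^+}\{(\lambda+\rho,\beta)\}},\qquad
 \zeta=(-1)^{\binom{m+n}{2}}\,[\Lambda:\ell Q].
\]
\end{enumerate}
\end{Thm}

By part~(1), the surgery formula for the resulting invariants only
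involves perturbative $U$ modules and their modified trace. The proof
occupies the rest of this section.

\subsection{The object $\sA$ and the category $\cY$}\label{A}
The group $\widehat W=W\ltimes\ell Q$ normalizes $W_\ell$, with the
quotient $Q/Q_0\cong\oZ$. The stabilizer of the alcove in
$\widehat W$ is therefore generated by one element $s$, of the form
\[
 s\cdot\lambda+\rho=w(\lambda+\rho)+\ell\gamma,\qquad
 w\in W,\quad\gamma\in\alpha_m+Q_0 .
\]
We set $\sA=\bar L(s\cdot0)$. The right-hand side of~\eqref{racah} is
unchanged when $s$ is applied to both $\lambda$ and $\nu$. Hence
$\sA\otimes\bar L(\mu)\cong\bar L(s\cdot\mu)$, and $\sA$ is invertible.

The lattice $Q$ is even and $q^{2\ell}=1$, so \eqref{hopf} gives
\begin{equation}\label{psi}
 \theta_{L(s\cdot\lambda)}=q^{2\ell(\lambda,\alpha_m)}\,\theta_{L(\lambda)} .
\end{equation}
Thus $\sA$ and $\sA^{-1}$ have trivial twists, and therefore
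$\dim\sA=\pm1$. The double braiding of $\sA$ with $\bar L(\lambda)$ is
$q^{2\ell(\lambda,\alpha_m)}$. In particular, it is trivial on
$\bB$. This means that $\sA$, with the trivial action and coaction, is
a Yetter--Drinfeld $\bB$-module. By~\eqref{chat}, it braids with all
other such modules as it does in $\bT$.

We define $\cY$ as the full subcategory of $\YD_{\bB}(\bT)$ formed by
the retracts of sums of the $\bar M\otimes\sA^k$, where $M\in\cP$ and
$k\in\oZ$. For $\bar M$ and $\sA$, the pivotal isomorphisms of $\bT$
are Yetter--Drinfeld morphisms, and the left and right twists agree.
Both properties pass to tensor products and retracts. Hence $\cY$ is a
ribbon category, and $\cP\to\cY$ is a ribbon functor.

Let $\sigma(k,p)$ be $\sA^k$ with its parity shifted by $p$. Tensoring
with $\sA$ adds $\ell$ to the value of $(\omega,\,\cdot\,)$ on the
weights. In an indecomposable object, this value determines the parity
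up to an overall shift. The action on simple objects is therefore
free, and (a) holds.

\subsection{Generic objects}\label{Ygen}
Let $T\in\cT$ be generic, and let $\mathrm{pr}:K(T)\to T$ be the
projection onto degree zero. The map
\[
 \mathrm{Sh}=(\id\otimes\mathrm{pr})\,\delta:K(T)\to\B\otimes T
\]
is a morphism to a cofree comodule and is injective on $K(T)^\co=T$.
It is therefore an isomorphism, and remains one in $\bT$. Hence the
coinvariants of $\overline{K(T)}$ are $\bar T$. A morphism
$\overline{K(T')}\to\overline{K(T)}$ is determined by its restriction
to $\bar T'$, which must take values in $\bar T$. Every morphism
$\bar T'\to\bar T$ occurs in this way, because it lifts to $\cT$. Thus
\begin{equation}\label{homs}
 \Hom_\cY\bigl(\overline{K(T')},\overline{K(T)}\bigr)
 =\Hom_{\bT}(\bar T',\bar T).
\end{equation}
The uniqueness in~\bref{free} gives
$V_\lambda\otimes\sA\cong V_{s\cdot\lambda}$. It follows that
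$\cY_g\simeq\bT_g$ for generic $g$, and that $\cP_g\to\cY_g$ is full
and essentially surjective.

For any $g\in G$, let $\Theta(g)\subset\cA\cap g$ be a set of
representatives of the $s$-orbits. It is finite because
$\Lambda/\ell Q$ is finite. For generic $g$, we identify $\lambda$ with
$V_\lambda$, and (b) holds.

\subsection{The modified trace}
Generic objects of $\cY$ are projective, because their components are
semisimple. The evaluation maps are epimorphisms, so every projective
object lies in the ideal generated by $\bar K_a$. By~\eqref{homs}, the
criterion recalled in~\bref{pert} applies to $\bar K_a$. This
proves~(c). By uniqueness, the trace pulls back to the trace on $\cP$.

We set
\[
 S^{\pm}(\lambda,\mu)=\sum_{w\in W}\sgn(w)\,
 q^{\pm2(w(\lambda+\rho),\,\mu+\rho)},
\]
and let $d(\mu)$ be the fraction in~\bref{thm:mod}. For generic
$\lambda,\mu\in\cA$, Weyl's formula gives
\begin{equation}\label{S}
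 d(\mu)\sch_{V_\lambda}(\mu)=S^+(\lambda,\mu),\qquad
 d(\mu)\sch_{V_\lambda^*}(\mu)=(-1)^{\binom{m+n}{2}}S^-(\lambda,\mu),
\end{equation}
where the characters are those of the corresponding $U$ modules. A
modified trace satisfies $\mathsf t(\Phi_{N,M})=\mathsf t(\Phi_{M,N})$.
The function $S^+$ is symmetric, and $S^+(\lambda,a\omega)\neq0$ by the
denominator formula. Hence $\md(V_\lambda)/d(\lambda)$ is independent
of $\lambda$, and we normalize it to be $1$.

In particular, $\md(V_\lambda)\neq0$, and the trace pairing on $\cY_g$
is nondegenerate. The kernel of the full functor $\cP_g\to\cY_g$
therefore consists exactly of the negligible morphisms. It remains to
prove~\eqref{modular}.

\subsection{Modularity}
We follow the approach through transparent morphisms in \cite{DGP}.
The numerical input is the next lemma, proved in~\bref{app:orth}.

\begin{lemma}\label{orth}
For all $g,h\in G$, generic or not, and $\lambda,\lambda'\in\Theta(g)$,
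\[
 \sum_{\mu\in\Theta(h)}S^+(\lambda,\mu)\,S^-(\lambda',\mu)
 =\delta_{\lambda,\lambda'}\,[\Lambda:\ell Q].
\]
\end{lemma}

\begin{prop}\label{transp}
For $M\in\cY_0$, the image $I$ of $e_M$ in the abelian category
$\YD_{\bB}(\bT)$ is a direct sum of objects $\sigma(z)$.
\end{prop}

\begin{proof}
In a relative pre-modular category, a strand can be slid over a Kirby
color \cite[Lemma~5.9]{CGP}. For $M,N\in\cY_0$, this gives (see
also~\cite{DGP})
\[
 \hat c_{M,N}\,\hat c_{N,M}\,(\id_N\otimes e_M)=\id_N\otimes e_M .
\]
We take $N=\overline{K(L(\mu))}=\bB\otimes T$, where $T=\bar L(\mu)$
and $\mu\in\cA\cap\Lambda$, and restrict to $T\otimes I$. Because $T$
is coinvariant, \eqref{chat} turns the identity into
\[
 (\id\otimes c_{I,T})(\delta_I\otimes\id)\,c_{T,I}
 =\eta\otimes\id_{T\otimes I}.
\]
The components of positive degree in $\bB$ show that the coaction on
$I$ is trivial. The component of degree zero shows that
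$c_{I,T}c_{T,I}=\id$.

Let $\bar L(\nu)$ be, up to parity, a summand of $I$ in $\bT$. Its open
Hopf link on $\bar L(\mu)$ is then independent of
$\mu\in\cA\cap\Lambda$. By~\eqref{hopf}, this Hopf link equals
$S^+(\nu,\mu)/S^+(0,\mu)$. Lemma~\bref{orth} with $g=h=0$ now forces
$\nu=s^k\cdot0$ for some $k$.

Finally, the action of $\bar X$ lowers the value of
$(\omega,\,\cdot\,)$ by $1$, whereas all its values on $I$ lie in
$\ell\oZ$. Hence $\bar X$ acts by zero. It generates $\bB$
by~\bref{BinT}, so the action on $I$ is trivial.
\end{proof}

Let $\lambda,\lambda'\in\Theta(g)$ and
$M=V_\lambda\otimes V_{\lambda'}^*$. The spaces $\Hom(\sigma(z),M)$ and
$\Hom(M,\sigma(z))$ vanish unless $z=0$ and $\lambda=\lambda'$. In that
case, they are spanned by the coevaluation and the evaluation.
By~\bref{transp},
$e_M=\kappa\,\delta_{\lambda,\lambda'}\,\mathrm{coev}\circ\mathrm{ev}$
for a scalar $\kappa$. Taking the modified trace for
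$\lambda=\lambda'$, and using \eqref{S} and~\bref{orth}, we obtain
\[
 \kappa\,\md(V_\lambda)=\sum_{\mu\in\Theta(h)}d(\mu)^2
 \sch_{V_\lambda}(\mu)\sch_{V_\lambda^*}(\mu)
 =(-1)^{\binom{m+n}{2}}[\Lambda:\ell Q].
\]
This is~\eqref{modular}, and Theorem~\bref{thm:mod} is proved.\qed

\section{\textbf{Links--Gould invariants at roots of unity}}
\label{sec:links}

We return to $\gl(m|n)$ with any $m,n\geq1$. For generic $q$, we color
the components of a link $L$ by modules $K_{a_i}$, cut the first
component open, and set $\tau_i=q^{a_i}$. We rescale each braiding so
that it acts on the product of the highest-weight vectors by
$(\tau_i\tau_j)^{d/2}$ times the flip, where $d=mn$. This changes the
invariant by a factor that depends only on the linking matrix. The
resulting scalar $J^{m,n}_L(\tau_1,\tau_2,\dots;q)$ is the reduced form
of the multivariable invariant of \cite{GP2}.

If all colors are equal, then by \eqref{rho} and \eqref{hopf} the
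rescaling is division by the twist, and $J^{m,n}_L=LG^{m,n}_L(\tau,q)$.
For $m=n=1$, the rescaled braiding has the eigenvalues $\tau$ and
$-\tau^{-1}$, so $LG^{1,1}_L=\Delta_L(\tau^2)$, and $J^{1,1}_L$ is
independent of~$q$.\footnote{Some sources use the mirror convention.
This affects both sides of each identity below in the same way.}

We compare $J^{m,n}$ with invariants of the unrolled quantum group of
$\SL(n+1)$ at a root of unity $\xi$, where $\xi^2$ has order $\ell$ and
the pivot is $K_{2\rho}^{1-\ell}$. It has $\ell^n$-dimensional modules
with the highest weights $\lambda\varpi_1$, $\lambda\in\oC$, induced
from the Levi subalgebra $\gl(n)$. Let
$A^{\ell,n}_L(\tau_1,\tau_2,\dots;\xi)$ be their reduced invariant,
normalized as above with $\tau_i=\xi^{\lambda_i}$ and $d=(\ell-1)n$.
For $n=1$, this is the ADO invariant \cite{ADO,CGP}.

\begin{Thm}\label{thm:links}
The invariant $J^{m,n}_L$ is a Laurent polynomial in $q$ and the
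$\tau_i^{1/2}$, and has the following specializations.
\begin{enumerate}
\item If $q^2$ has order $m$, then
$J^{m,n}_L(\tau_1,\tau_2,\dots;q)=J^{1,1}_L(\tau_1^m,\tau_2^m,\dots)^n$.
In particular, \eqref{DIL} holds for all $m$ and $n$.
\item If $q^2$ has order $m+1$, then
$J^{m,n}_L(\tau_1,\tau_2,\dots;q)
=A^{m+1,n}_L(\tau_1,\tau_2,\dots;q^{-1})$.
\end{enumerate}
\end{Thm}

For $n=1$, the unreduced invariants on both sides of~(2) are obtained,
up to a constant, by dividing by the same factor
$\prod_{k=0}^{m-1}(\tau_1q^k-\tau_1^{-1}q^{-k})$. Thus (2) contains the
conjecture of \cite{GP}. We prove the theorem
in~\bref{JH}--\bref{level1}.

\subsection{The invariant of a graded Hopf algebra}\label{JH}
Let $H=\bigoplus_{k=0}^dH_k$ be a connected graded Hopf algebra in a
pivotal braided category whose unit has scalar endomorphisms. Let
$D_\tau$ act on $H_k$ by $\tau^{-k}$. We define endomorphisms of
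$H\otimes H$ by
\begin{align*}
 \Gamma_\tau&=(\id\otimes\mathsf m)(\id\otimes D_\tau\otimes\id)
   (\Delta\otimes\id),\\
 \Gamma'_\tau&=(\mathsf m\otimes\id)(\id\otimes c)
   (\id\otimes D_\tau\otimes\id)(\Delta\otimes\id),\\
 \mathsf c_{\tau,\tau'}&=(\tau\tau')^{d/2}\,\Gamma'_{\tau'}\,
   (\id\otimes D_\tau)\,\Gamma_\tau^{-1}.
\end{align*}
This is a form of the $R$-matrix of Garoufalidis and Kashaev
\cite{GK}. The maps $\Gamma_\tau$ and $c^{-1}\Gamma'_\tau$ are
triangular with powers of $\tau$ on the diagonal, so they are
invertible over Laurent polynomials. Let $b$ be a braid with closure
$L$, whose strands carry the variables $\tau_1,\dots,\tau_p$, constant
along the components. Composing the $\mathsf c^{\pm1}$ gives
$\mathsf c(b)\in\operatorname{End}(H^{\otimes p})$, and we set
\[
 J_H(b)=(\tau_2\cdots\tau_p)^{-d}\,
 \varepsilon\circ\operatorname{ptr}_{2,\dots,p}\bigl(\mathsf c(b)\bigr)\circ\eta .
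\]
By its definition, $J_H$ is unchanged by linear braided pivotal
functors, provided that $d$ is kept fixed.

\begin{prop}\label{JB}
We have $J^{m,n}_L=J_\B(b)$. Likewise, $A^{\ell,n}_L=J_{\B'}(b)$, where
$\B'$ is the $\ell^n$-dimensional Nichols algebra of the span $X'$ of
the root vectors of weights $-(\alpha_1+\dots+\alpha_j)$,
$1\leq j\leq n$, in quantum $\SL(n+1)$.
\end{prop}

\begin{proof}
We identify $K_a\otimes K_{a'}$ with $\B\otimes\B$. The braiding of
$\B$ with $\oC_a$ is $D_\tau$ times the flip. By~\bref{YD1}, the action
of $x\in\B$ sends $1\otimes y\in K_a\otimes K_{a'}$ to
$\Gamma_\tau(x\otimes y)$, and $y\otimes1\in K_{a'}\otimes K_a$ to
$\Gamma'_{\tau'}(x\otimes y)$. The vector $1\in K_a$ is coinvariant,
so the rescaled braiding sends $1\otimes y$ to
$(\tau\tau')^{d/2}D_\tau y\otimes1$. Being $\B$-linear, it equals
$\mathsf c_{\tau,\tau'}$. The pivot acts on $\oC_a$ by $\tau^{-d}$,
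which gives the first formula.

The same argument applies to $\SL(n+1)$, with $F_1$ in place of $F_m$.
There, the pivot acts on the highest-weight vector by
$\xi^{(1-\ell)n\lambda}=\tau^{-d}$.
\end{proof}

\subsection{Specialization and partial semisimplification}
The algebra $\B$ is the quantum exterior algebra of
$V^*\otimes\oC^n$, where $V$ is the vector representation of
$U_q\gl(m)$. Its ordered monomials span a form over $\oC[q^{\pm1}]$
that is stable under the divided-power form of $U_0$. As a
$U_q\gl(m)$-module,
\begin{equation}\label{howe}
 \B\cong\bigoplus_{0\leq k_1,\dots,k_n\leq m}
 \textstyle\bigwedge_q^{k_1}V^*\otimes\dots\otimes\bigwedge_q^{k_n}V^*,
\end{equation}
where the $j$th factor is generated by $x_{1j},\dots,x_{mj}$
\cite{BZ,CKM}. The $R$-matrix of $U_0$ is, apart from its Cartan
factor, a product over $\alpha\in\Delta_0^+$ of the sums
\begin{equation}\label{R0}
 \sum_{k\geq0}u_{\alpha,k}\,\{1\}\{2\}\cdots\{k\}\,
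 E_\alpha^{(k)}\otimes F_\alpha^{(k)},
\end{equation}
with units $u_{\alpha,k}\in\oC[q^{\pm1}]$ \cite{Lus}. Hence the braiding
preserves the integral form, and so does the coproduct, because the
generators are primitive. It follows that $J_\B$ is a Laurent
polynomial, and that its value at any $q$ is the invariant of the
specialized Hopf algebra.

At a given $q$, a module of the divided-power form of $U_0$ is a
$U_q\gl(m)$-module with some additional data: a parity, a grading by
$\gl(n)$-weights, and commuting operators $E_\alpha^{(k)}$,
$F_\alpha^{(k)}$ of $\gl(n)$. The quotient of the category of
$U_q\gl(m)$-modules by negligible morphisms is a semisimple ribbon
category. Its simple objects come from the indecomposable modules of
nonzero dimension \cite{BW}. We apply the quotient functor and carry
the additional data along. The braiding and the pivot of $U_0$ are
those of $\gl(m)$, composed with operators formed from these data. We
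therefore obtain a braided pivotal functor $M\mapsto\bar M$, and
\begin{equation}\label{transport}
 J^{m,n}_L=J_{\bB}(b).
\end{equation}
It remains to identify $\bB$. Each $\bigwedge_q^kV^*$ is simple, and
its dimension is, up to a unit, the $q$-binomial coefficient
$\genfrac{[}{]}{0pt}{}{m}{k}$.

\subsection{The case where $q^2$ has order $m$}\label{level0}
The $q$-binomial coefficients with $0<k<m$ vanish. Only the $2^n$
one-dimensional summands with all $k_j\in\{0,m\}$ survive
in~\eqref{howe}, so $\bB$ can be regarded as a graded vector space. Its
lowest positive degree is $m$. In that degree, it has a basis
$z_1,\dots,z_n$ of weights $m\delta_j-\sum_i\epsilon_i$ and of parity
$m$. The $z_j$ are primitive for degree reasons.

For a root $\alpha$ of $\gl(n)$ and $0<k<m$, the operator
$E_\alpha^{(k)}$ vanishes on $\bB$ because of the weights. The terms
of~\eqref{R0} with $k\geq m$ contain the factor $\{m\}=0$. The braiding
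on $\bB$ is therefore diagonal. We have $q^m=\pm1$, with $q^m=-1$ for
even $m$. Using also~\eqref{rho}, we find
\begin{align*}
 c(z_j\otimes z_j)&=(-1)^mq^{m-m^2}z_j\otimes z_j=-z_j\otimes z_j,\\
 c(z_j\otimes z_k)&=(-q)^m\,z_k\otimes z_j,\qquad j\neq k,\\
 \dim(\oC z_j)&=(-1)^mq^{m(2j-m-1)}=-1 .
\end{align*}
The Nichols algebra of this braided space is
$\bigotimes_j\oC[z_j]/(z_j^2)$. It is a quotient of the subalgebra of
$\bB$ generated by the $z_j$, and it has dimension $2^n$. Hence it
equals $\bB$.

The double braiding of $z_j$ and $z_k$ is trivial for $j\neq k$. The
tensor product functor from the product of the $n$ categories
generated by the lines $\oC z_j$ is therefore braided and pivotal. It
follows that $J_{\bB}$ is the product of the invariants of the $n$
factors. Each factor is the algebra $\B$ of $\gl(1|1)$ with its degrees
multiplied by $m$, which replaces each $\tau_i$ by $\tau_i^m$. This
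proves part~(1).

\subsection{The case where $q^2$ has order $\ell=m+1$}\label{level1}
Let $\xi=q^{-1}$. All the $\bigwedge_q^kV^*$ with $k\leq m$ now have
nonzero dimensions. They are direct summands of the $V^{*\otimes k}$
because $[1]\cdots[k]\neq0$. For $m\geq2$, the complement of
$\bigwedge_q^2V^*$ in $V^{*\otimes2}$ is simple, of dimension
$[m][m+1]/[2]=0$. The self-braiding of $\bar V^*$ is therefore a
scalar, and the same is clear for $m=1$.

A nonzero rigid object with scalar self-braiding is invertible:
transposing the braiding shows that the identity of its product with
its dual factors through the unit. Hence every summand of~\eqref{howe}
becomes a power of the invertible object $\bar V^*$. We can again
regard $\bB$ as a graded vector space. It has dimension $\ell^n$ and is
generated by its primitive subspace $\bar X=\bar V^*\otimes\oC^n$.

The roots of $\gl(n)$ have norm $-2$, so $\bar X$ is the vector
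representation of $U_\xi\SL(n)$. Its braiding is a scalar multiple of
the standard one. The same is true of $X'$, and we compare the scalars
on the squares of the highest-weight vectors.

On the span of $x_{11},\dots,x_{m1}$, the braiding is $-q^{-1}$ times
the $\gl(m)$ braiding, whose eigenvalues are $q$ and $-q^{-1}$. For
$m\geq2$, only the second eigenvalue survives in the quotient, and we
obtain $q^{-2}=\xi^2$. For $m=1$, we obtain $-1=\xi^2$. This is also
the self-braiding of $F_1\in X'$. Thus $\bar X\cong X'$ as braided
vector spaces. Consequently, $\bB$ maps onto $\B'$, and the two Hopf
algebras are isomorphic by dimension.

Finally, by \eqref{rho}, the $j$th weight line in $\bar X$ has the
dimension
\[
 -\sum_{i=1}^mq^{-2(m+1-i-j)}=q^{2j}=\xi^{-2j}.
\]
This is the eigenvalue of $K_{2\rho}^{1-\ell}$ on the $j$th weight line
in $X'$. The partial traces therefore agree, and $J_{\bB}=J_{\B'}$.
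With \eqref{transport} and~\bref{JB}, this proves part~(2).\qed

\section{\textbf{Conclusions}}

The three results correspond to three positions of $\ell$ relative to
the ranks. For $\ell=m$ and $\ell=m+1$, the $\gl(m)$ factor is at level
zero or one, its semisimplified tilting category is pointed, and the
supergroup is replaced by a quantum group of lower rank. For
$\ell\geq m+n$, all of $\B$ survives, and the ground category is built
from two Verlinde categories.

We have not treated the $3$-manifold theories for $m=n$ or for
$\ell<m+n$. The lattice computation uses that the form on $Q$ is
nondegenerate, and Lemma~\bref{BinT} uses the bound on~$\ell$. The
method also requires the even part to be a Levi subalgebra, so it does
not apply as it stands to Lie superalgebras of type~II.

\appendix
\section{Proofs and calculation details}

\subsection{The ribbon property of $\cP$}\label{app:ribbon}
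Both $\theta_M$ and $(\theta_{M^*})^*$ satisfy the balancing identity.
Their ratio $\phi_M$ is therefore a monoidal automorphism of the
identity functor. On a simple module with the highest weight $\lambda$
and the lowest weight $\mu$, they act by $q^{(\lambda,\lambda+2\rho)}$
and $q^{(\mu,\mu-2\rho)}$.

For $\sv$, the two exponents are equal to $m-n$ before the projection
to $\oC Q$, and the projection changes them by the same amount. For a
generic $K_a$, we have
\[
 \lambda+\rho=a\omega-\rho_1+\rho_0,\qquad
 \mu-\rho=a\omega-\rho_1-\rho_0 .
\]
These vectors have equal norms, so the exponents agree again.
By~\bref{pert}, $\phi=\id$ on all generic objects of $\cP$. For any
$M\in\cP$, we can choose $a$ such that $K_a$ and $M\otimes K_a$ are
both generic, and hence $\phi_M=\id$.

\subsection{Proof of~\bref{orth}}\label{app:orth}
We first show that
\begin{equation}\label{lattice}
 \{x\in\Lambda\mid q^{2(x,y)}=1\text{ for all }y\in\Lambda\}=\ell Q .
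\end{equation}
The condition on $x$ is $r(x,\Lambda)\subset\ell\oZ$. It holds on
$\ell Q$ because $\Lambda\subset P$. For the converse, we localize at a
prime $p$. If $p\nmid r$, then $\Lambda_p=P_p$, whose dual is $Q_p$,
and hence $x\in\ell Q_p$. If $p\mid r$, then $p\nmid\ell$, and
$x\in\Lambda_p=Q_p=\ell Q_p$.

We next write
\[
 f(\mu):=S^+(\lambda,\mu)S^-(\lambda',\mu)
 =\sum_{w,w'\in W}\sgn(ww')\,
 q^{2(w\cdot\lambda-w'\cdot\lambda',\,\mu+\rho)} .
\]
Because $w\cdot\lambda-w'\cdot\lambda'\in\Lambda$, the function $f$ on
the coset $h$ is $\widehat W$-invariant. The factor
$S^+(\lambda,\,\cdot\,)$ is anti-invariant under $W_\ell$, so $f$
vanishes outside $W_\ell\cdot\cA$. On $W_\ell\cdot\cA$, the group
$\widehat W$ acts freely. Therefore,
\[
 \sum_{\mu\in\Theta(h)}f(\mu)=\frac1{|W|}\sum_{\mu\in h/\ell Q}f(\mu).
\]
By~\eqref{lattice}, a pair $(w,w')$ contributes to the last sum only if
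$w\cdot\lambda-w'\cdot\lambda'\in\ell Q$. The weights $\lambda$ and
$\lambda'$ are chosen representatives of free $\widehat W$-orbits, so
this happens exactly when $\lambda=\lambda'$ and $w=w'$. Each of these
$|W|$ pairs contributes $[\Lambda:\ell Q]$.\qed

\begin{thebibliography}{99}

\bibitem{RS} L.~Rozansky and H.~Saleur, \textit{Quantum field theory
for the multi-variable Alexander--Conway polynomial}, Nucl. Phys. B376
(1992) 461--509.

\bibitem{MW} V.~Mikhaylov and E.~Witten, \textit{Branes and
supergroups}, Commun. Math. Phys. 340 (2015) 699--832.

\bibitem{CGP} F.~Costantino, N.~Geer, and B.~Patureau-Mirand,
\textit{Quantum invariants of 3-manifolds via link surgery
presentations and non-semi-simple categories}, J. Topol. 7 (2014)
1005--1053.

\bibitem{DR} M.~De~Renzi, \textit{Non-semisimple extended topological
quantum field theories}, Mem. Amer. Math. Soc. 277 (2022).

\bibitem{GY} N.~Geer and M.B.~Young, \textit{Three dimensional
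topological quantum field theory from $U_q(\gl(1|1))$ and $U(1|1)$
Chern--Simons theory}, preprint (2022).

\bibitem{Ha} N.P.~Ha, \textit{Topological invariants from quantum group
$U_\xi\SL(2|1)$ at roots of unity}, Abh. Math. Semin. Univ. Hambg. 88
(2018) 163--188.

\bibitem{AGP} C.~Anghel, N.~Geer, and B.~Patureau-Mirand,
\textit{Relative (pre)-modular categories from special linear Lie
superalgebras}, J. Algebra 586 (2021) 479--525.

\bibitem{GPR} N.~Geer, B.~Patureau-Mirand, and M.~Rupert, \textit{Some
remarks on relative modular categories}, preprint (2021).

\bibitem{LG} J.R.~Links and M.D.~Gould, \textit{Two variable link
polynomials from quantum supergroups}, Lett. Math. Phys. 26 (1992)
187--198.

\bibitem{DIL} D.~De~Wit, A.~Ishii, and J.~Links, \textit{Infinitely
many two-variable generalisations of the Alexander--Conway polynomial},
Algebr. Geom. Topol. 5 (2005) 405--418.

\bibitem{GP2} N.~Geer and B.~Patureau-Mirand, \textit{Multivariable
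link invariants arising from Lie superalgebras of type I}, J. Knot
Theory Ramifications 19 (2010) 93--115.

\bibitem{KPM} B.-M.~Kohli and B.~Patureau-Mirand, \textit{Other quantum
relatives of the Alexander polynomial through the Links--Gould
invariants}, Proc. Amer. Math. Soc. 145 (2017) 5419--5433.

\bibitem{GP} N.~Geer and B.~Patureau-Mirand, \textit{On the colored
HOMFLY-PT, multivariable and Kashaev link invariants}, Commun. Contemp.
Math. 10 (2008) 993--1011.

\bibitem{ADO} Y.~Akutsu, T.~Deguchi, and T.~Ohtsuki, \textit{Invariants
of colored links}, J. Knot Theory Ramifications 1 (1992) 161--184.

\bibitem{Skein} S.~Garoufalidis, M.~Harper, R.~Kashaev, B.-M.~Kohli,
J.~Song, and G.~Tahar, \textit{Skein theory for the Links--Gould
polynomial}, preprint (2025).

\bibitem{ST} A.M.~Semikhatov and I.Yu.~Tipunin, \textit{Representations
of $\overline{U}_q s\ell(2|1)$ at even roots of unity}, J. Math. Phys.
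57 (2016) 021707.

\bibitem{Rad} D.~Radford, \textit{The structure of Hopf algebras with a
projection}, J. Algebra 92 (1985) 322--347.

\bibitem{Maj} S.~Majid, \textit{Double-bosonization of braided groups
and the construction of $U_q(\mathfrak g)$}, Math. Proc. Camb. Phil.
Soc. 125 (1999) 151--192.

\bibitem{Bes} Yu.N.~Bespalov, \textit{Crossed modules and quantum
groups in braided categories}, Appl. Categ. Structures 5 (1997)
155--204.

\bibitem{LW} R.~Laugwitz and C.~Walton, \textit{Constructing
non-semisimple modular categories with relative monoidal centers}, Int.
Math. Res. Not. (2022).

\bibitem{CL} T.~Creutzig and S.D.~Lentner, \textit{Affine $\SL_2$ at
admissible levels and quantum $\SL_{2|1}$}, arXiv:2609.12895.

\bibitem{FK} N.~Andruskiewitsch, I.~Angiono, I.~Heckenberger,
S.~Lentner, C.~Reiher, and L.~Vendramin, \textit{Higher Fomin--Kirillov
algebras are infinite-dimensional}, arXiv:2610.10144.

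\bibitem{Ya} H.~Yamane, \textit{Quantized enveloping algebras
associated with simple Lie superalgebras and their universal
$R$-matrices}, Publ. RIMS 30 (1994) 15--87.

\bibitem{AY} I.~Angiono and H.~Yamane, \textit{The $R$-matrix of
quantum doubles of Nichols algebras of diagonal type}, J. Math. Phys.
56 (2015) 021702.

\bibitem{AHS} N.~Andruskiewitsch, I.~Heckenberger, and
H.-J.~Schneider, \textit{The Nichols algebra of a semisimple
Yetter--Drinfeld module}, Amer. J. Math. 132 (2010) 1493--1547.

\bibitem{AP} H.H.~Andersen and J.~Paradowski, \textit{Fusion categories
arising from semisimple Lie algebras}, Commun. Math. Phys. 169 (1995)
563--588.

\bibitem{Saw} S.~Sawin, \textit{Quantum groups at roots of unity and
modularity}, J. Knot Theory Ramifications 15 (2006) 1245--1277.

\bibitem{GKP} N.~Geer, J.~Kujawa, and B.~Patureau-Mirand,
\textit{Generalized trace and modified dimension functions on ribbon
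categories}, Selecta Math. 17 (2011) 453--504.

\bibitem{DGP} M.~De~Renzi, N.~Geer, and B.~Patureau-Mirand,
\textit{Nonsemisimple quantum invariants and TQFTs from small and
unrolled quantum groups}, Algebr. Geom. Topol. 20 (2020) 3377--3422.

\bibitem{GK} S.~Garoufalidis and R.~Kashaev, \textit{Multivariable knot
polynomials from braided Hopf algebras with automorphisms},
arXiv:2311.11528.

\bibitem{BZ} A.~Berenstein and S.~Zwicknagl, \textit{Braided symmetric
and exterior algebras}, Trans. Amer. Math. Soc. 360 (2008) 3429--3472.

\bibitem{CKM} S.~Cautis, J.~Kamnitzer, and S.~Morrison, \textit{Webs
and quantum skew Howe duality}, Math. Ann. 360 (2014) 351--390.

\bibitem{Lus} G.~Lusztig, \textsl{Introduction to Quantum Groups},
Birkh\"auser, 1993.

\bibitem{BW} J.W.~Barrett and B.W.~Westbury, \textit{Spherical
categories}, Adv. Math. 143 (1999) 357--375.

\end{thebibliography}
\end{document}
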